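\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\PN}[1]{\mathbb P^{#1}}
\newcommand{\tp}{\mathsf t}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SQH}{SQH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\id}{id}

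\begin{document}

\title{A Menichetti--Kaplansky theorem for semiquadratic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Menichetti--Kaplansky theorem, every planar quadratic map of $\F_q^3$ is equivalent to a monomial. G\"olo\u{g}lu and K\"olsch showed that this fails for $\sigma$-semiquadratic maps, by constructing a family of bijections of $\PN2(\F_q)$ and of commutative semifields. We prove the converse of their theorem. If $q$ is odd and exceeds an absolute constant, and $\sigma$ has order greater than three, then every planar $\sigma$-semiquadratic map of $\F_q^3$ is equivalent to a monomial or to a member of their family. In characteristic at most $13$ we have to exclude a bounded number of automorphisms. The condition on the order is necessary: for $\sigma$ of order three we give further non-monomial semiquadratic bijections of $\PN{n-1}(\F_q)$ for every odd $n\ge3$.
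\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $q=p^m$ is odd and $\sigma\colon x\mapsto x^{p^k}$ is an automorphism of $\F_q$ of order $e$, with fixed field $\F_s$. Automorphisms act entrywise on vectors and matrices.

\begin{definition}
A map $F\colon\F_q^n\to\F_q^n$ is \emph{$\sigma$-semiquadratic} if $F(x)=B(x,x^\sigma)$ for a bilinear map $B\colon\F_q^n\times\F_q^n\to\F_q^n$. We then write $F\in\SQH(n,q)$. The map $F$ is \emph{planar} if its polarization
\[
x\ast y=F(x+y)-F(x)-F(y)=B(x,y^\sigma)+B(y,x^\sigma)
\]
has no zero divisors, that is, if it is a commutative pre-semifield multiplication.
\end{definition}

Planarity forces $e$ to be odd, because $x\ast\lambda x=0$ when $\lambda^\sigma=-\lambda$.

\subsection{$\GL(n,q)$-equivalence}
We write $F\approx F'$ if $F'=L_1\circ F\circ L_2$ with $L_1,L_2\in\GL(n,q)$. Choosing bases identifies $\F_q^n$ with $\F_{q^n}$. The $\sigma$-semiquadratic monomials are then, up to equivalence, the maps $X^{\sigma q^i+1}$. For odd $n$ and $e$ they are planar and give Albert's twisted fields, or the field itself.

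\subsection{Semifields}
For $\sigma=\id$ and $n=3$, Menichetti's theorem \cite{Men77} implies that every planar map is equivalent to $X^2$ or $X^{q+1}$. For $\sigma\neq\id$, G\"olo\u{g}lu and K\"olsch \cite[Theorem 1.6]{GK} proved that when $e$ is odd, the map
\begin{equation}\label{eq:GK}
\begin{pmatrix}x\\y\\z\end{pmatrix}\mapsto
\begin{pmatrix}
x^{\sigma+1}+ay^\sigma z+bx^\sigma y+cx^\sigma z\\
ay^{\sigma+1}+z^\sigma x+bz^\sigma y+cx^\sigma y\\
z^{\sigma+1}-x^\sigma y
\end{pmatrix}
\end{equation}
is planar exactly when
\begin{equation}\label{eq:cond}
x^{\sigma^2+\sigma+1}+cx^{\sigma^2+\sigma}+bx^{\sigma^2}+a\ne0\quad\text{for all }x\in\F_q .
\end{equation}
They also proved that it is then inequivalent to every monomial. Their theorem decides planarity within one three-parameter family. We decide it among all $\sigma$-semiquadratic maps of $\F_q^3$.

Call $\sigma$ \emph{exceptional} if $\sigma^\alpha$ is the map $x\mapsto x^Q$ for an integer $\alpha$ with $0<|\alpha|<216$ and a power $Q$ of $p$ with $3\le Q\le13$. This cannot happen if $s>13$, in particular if $p>13$. In any case, a field has at most $1290$ exceptional automorphisms. Our main result is the following.

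\begin{theorem}\label{thm:main}
There is an absolute constant $q_0$ with the following property. Let $q\ge q_0$ be odd, and let $\sigma$ be a non-exceptional automorphism of $\F_q$ of odd order $e\ge5$. A $\sigma$-semiquadratic map $F\in\SQH(3,q)$ is planar if and only if it is $\GL(3,q)$-equivalent to
\begin{enumerate}[(i)]
\item one of the monomials $X^{\sigma+1}$, $X^{\sigma q+1}$, $X^{\sigma q^2+1}$, or
\item a map \eqref{eq:GK} satisfying \eqref{eq:cond}.
\end{enumerate}
\end{theorem}

The constant $q_0$ does not depend on $\sigma$. Thus the theorem allows a small field $\F_s$ and an arbitrarily large dimension $3e$ over it. When $p$ is large enough, it covers every $q$ and every odd $e\ge5$.

\subsection{Bijections of $\PN{n-1}(\F_q)$}
For odd $n$ and $e$, a $\sigma$-semiquadratic map is planar if and only if it induces a bijection of $\PN{n-1}(\F_q)$ \cite[Theorem 1.10]{GK}. So Theorem~\ref{thm:main} also classifies the $\sigma$-semiquadratic bijections of $\PN2(\F_q)$. The corresponding problem for $\PN1(\F_q)$ was solved by G\"olo\u{g}lu \cite{Gol22} and by Ding and Zieve \cite{DZ}.

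The next theorem shows that Theorem~\ref{thm:main} is false for $e=3$. It also gives non-monomial bijections in all odd dimensions.

\begin{theorem}\label{thm:three}
Let $q$ be odd, let $\sigma$ have order three, and let $n\ge3$ be odd. There is a planar $\sigma$-semiquadratic map in $\SQH(n,q)$, and hence a bijection of $\PN{n-1}(\F_q)$, that is $\GL(n,q)$-inequivalent to every Dembowski--Ostrom monomial. For $n=3$ it is also inequivalent to every map \eqref{eq:GK}.
\end{theorem}

The semifields in Theorem~\ref{thm:three} are not new. They are those of \cite{GK} over $\F_{s^n}$, with a different field of scalars.

\begin{remark}
We do not obtain a classification for $e=3$, for $q<q_0$, or for exceptional $\sigma$. We have not computed $q_0$.
\end{remark}

\subsection{Related work}
The family \eqref{eq:GK} was studied in characteristic two in \cite{GKapn}. In that setting, Ma, Liu and Huang \cite{MLH} wrote it as a cross product $x\times Tx$, determined the equivalences inside the family, and noticed a second field of scalars when $q=8$. Lemma~\ref{lem:cross} is the odd-characteristic form of their description, and Theorem~\ref{thm:three} uses the same second field. We know of no earlier classification of the planar maps in $\SQH(3,q)$ with $\sigma\ne\id$.

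Applying the Lang--Weil bound to the determinant of a semifield is an idea of Menichetti \cite{Men96}. We do not use the classification claimed there, which Nagy and Zhou \cite{NZ} have disproved. This idea needs $s$ to be large compared with $e$. To remove that restriction we count fixed points of a root of Frobenius on an auxiliary variety. For other estimates over finite fields with an automorphism, see \cite{HHYZ}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} attaches a net of matrices to $F$ and settles the case in which its determinant vanishes. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:three} proves Theorem~\ref{thm:three}. The appendix states the results that we need on cohomology and on linear groups.

\section{Preliminaries}\label{sec:prelim}

\subsection{The net of a semiquadratic map}
Let $\Omega$ be an algebraic closure of $\F_q$. ``Rational'' means defined over $\F_q$. For $F(x)=B(x,x^\sigma)$ in $\SQH(3,q)$, define matrices $M(w)$, $L(x)$, $R(y)$ of linear forms by
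\[
x^\tp M(w)y=w^\tp B(x,y),\qquad L(x)y=R(y)x=B(x,y).
\]
We call $M$ the \emph{net} of $F$. Put $\delta=\det M$, and let $M^\#$ be the adjugate of $M$. If $M(w)$ has rank two, then $M^\#(w)=vu^\tp$, where $u$ and $v$ span its left and right kernels. Raising all coefficients to the power $\sigma^i$ gives $B_i,M_i,L_i,R_i,\delta_i$ for $i\in\Z$.

The quadratic form
\[
\mathcal Q_w(x)=\Tr_{q/s}\bigl(x^\tp M(w)x^\sigma\bigr)
\]
has polar form $\Tr_{q/s}(w^\tp(x\ast y))$. Hence $F$ is planar if and only if $\mathcal Q_w$ is nondegenerate for all rational $w\ne0$. In particular, a planar $F$ satisfies
\begin{equation}\label{eq:basic}
F(x)\ne0\quad\text{and}\quad\operatorname{rank}M(w)\ge2\qquad\text{for all rational }x,w\ne0.
\end{equation}

The \emph{reversal} $x\mapsto F(x)^{\sigma^{-1}}$ of $F$ is $\sigma^{-1}$-semiquadratic, and its net is a conjugate of $M^\tp$. It interchanges the roles of $L$ and $R$. This is what ``by symmetry'' refers to below.

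\subsection{Cross products}
A semilinear map is \emph{irreducible} if it has no invariant subspace other than $0$ and the whole space.

\begin{lemma}\label{lem:cross}
Let $e$ be odd and let $T$ be a $\sigma$-semilinear bijection of $\F_q^3$. Then $F(x)=x\times Tx$ is planar if and only if $T$ is irreducible. In that case $F$ is equivalent to a map \eqref{eq:GK} satisfying \eqref{eq:cond}.
\end{lemma}

\begin{proof}
An invariant line gives a zero of $F$. If a plane is invariant, all products of its elements lie in one line, so there are zero divisors.

Now let $T$ be irreducible, and suppose $x\times Ty=Tx\times y$ with $x,y\ne0$. If $y=\lambda x$, then $(\lambda^\sigma+\lambda)F(x)=0$, which is impossible for odd $e$. Otherwise $\langle x,y\rangle$ is a plane. It contains $Tx$ and $Ty$, whether or not the two cross products vanish, and this contradicts irreducibility.

For the last claim take $e_1\neq0$, $e_3=Te_1+ce_1$ and $e_2=Te_3$. These vectors form a basis. Choose $c$ so that $Te_2=T^3e_1+c^{\sigma^2}T^2e_1$ lies in $\langle e_1,e_3\rangle$, and write $Te_2=(cb^\sigma-a)e_1-b^\sigma e_3$. In this basis $T$ sends $\xi=(x+by,y,z)$ to $(-cx^\sigma-ay^\sigma,z^\sigma,x^\sigma)$. So $\xi\times T\xi$ equals \eqref{eq:GK} up to the order and signs of the coordinates. Condition \eqref{eq:cond} follows from planarity by \cite[Theorem 1.6]{GK}.
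\end{proof}

\begin{proposition}\label{prop:singular}
For every odd $q$, a planar $F\in\SQH(3,q)$ with $\delta=0$ is equivalent to a map \eqref{eq:GK} satisfying \eqref{eq:cond}.
\end{proposition}

\begin{proof}
Write $M^\#=\kappa vu^\tp$, where $\kappa$ is a form and $u,v$ are primitive vectors of forms over $\F_q$. By \eqref{eq:basic}, $\kappa$ has no nontrivial rational zero. Its degree is at most two, so it is constant.

If $v$ were constant, then $F(v^{\sigma^{-1}})=0$. By symmetry $u$ is not constant either. So $v=Sw$ is linear, and $S$ is invertible by \eqref{eq:basic}.

Since $M(w)Sw=0$, the form $x^\tp M(w)Sw'$ is alternating in $w,w'$. It therefore equals $\det(w,S'x,w')$ for a linear map $S'$. Thus $F(x)=S'x\times S^{-1}x^\sigma$, and $S'$ is invertible by \eqref{eq:basic}. Now apply Lemma~\ref{lem:cross}.
\end{proof}

\subsection{Points of rank one}
To prove Theorem~\ref{thm:main}, it remains to refute the following hypothesis.
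\begin{equation}\tag{H}\label{H}
F\in\SQH(3,q)\text{ is planar, }\delta\ne0,\text{ and $F$ is not equivalent to a monomial.}
\end{equation}
Let $C_i\subset\PN2$ be the cubic $\delta_i=0$, and put $C=C_0$. Since $\delta\ne0$, the matrices $L(x)$ and $R(x)$ are nonzero for $x\ne0$. For the same reason, $B$ does not vanish on a product of two planes of $\Omega^3$.

A point $x\in\PN2(\Omega)$ is a \emph{rank one point} of $L$ if $L(x)$ has rank one. Equivalently, $x^\tp M(w)=0$ along a line contained in $C$. We use the same term for $R$. A point is \emph{stationary} if, for some $i$, it is a rank one point of both $R_{i-1}$ and $L_i$.

\begin{lemma}\label{lem:types}
Assume \eqref{H}. Then $M$ has generic rank two on every component of $C$, there are finitely many rank one points, and there is no stationary point. Moreover, one of the following holds.
\begin{enumerate}[(I)]
\item There are no rank one points.
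\item There are rank one points and all of them are rational. For a rank one point $x$ of $L_i$, the matrix $R_{i-1}(x)$ is invertible, and conversely with $L_i$ and $R_{i-1}$ interchanged.
\item In suitable bases over $\Omega$ we have $M_i(w)=\diag(w)G_i$. Every row and column of $G_i$ and $G_i^{-1}$ has at least two nonzero entries. Either no $G_i$ has a zero entry, or no $G_i^{-1}$ has one.
\end{enumerate}
\end{lemma}

\begin{proof}
A component along which the rank is at most one is a multiple component of $C$. It is then a rational line, contrary to \eqref{eq:basic}. So each component gives at most one rank one point of $L$ and at most one of $R$.

Let $x$ be a rational rank one point of $L$. The image of $L(x)$ is spanned by $F(x)$, which lies in the image of $R(x^\sigma)$. So the image of the bijection $y\mapsto x\ast y$ lies in that of $R(x^\sigma)$, and $R(x^\sigma)$ is invertible. By symmetry, (I) or (II) holds if all rank one points are rational.

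Suppose instead that $x$ is an irrational rank one point, say of $L$, with corresponding line $\Gamma$. A rational point $w$ of $\Gamma$ would make $x$, the left kernel of $M(w)$, rational. So $\Gamma$ has no rational point, and $C$ is a triangle formed by the conjugates of $\Gamma$. The images of $L$ at the three conjugates of $x$ are then independent, and so are these conjugates.

Using the conjugates of $x$ and their images as bases, we obtain $M(w)=\diag(w)G$ and
\[
F\approx X\bigl(a_0X^\sigma+a_1X^{\sigma q}+a_2X^{\sigma q^2}\bigr),\qquad a_j\in\F_{q^3}.
\]
Every row and column of $G$ has as many nonzero entries as $(a_0,a_1,a_2)$. By \eqref{H} this number is at least two. If it is two, then no $2\times2$ minor of $G$ vanishes. This gives (III), a case that is preserved by reversal.

In case (III), the rank one points of $L_i$ are the basis vectors and those of $R_{i-1}$ are the columns of $G_{i-1}^{-1}$. So there is no stationary point in any of the three cases.
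\end{proof}

\section{Proof of the main result}\label{sec_main}\label{sec:main}

We assume \eqref{H} throughout this section. Put
\[
g_i(w)=\begin{cases}M_i(w)^\tp&\text{if $i$ is even,}\\ M_i(w)^{-1}&\text{if $i$ is odd.}\end{cases}
\]

\subsection{Automorphisms of bounded order}

\begin{proposition}\label{prop:bounded}
For each odd $e\ge5$, hypothesis \eqref{H} implies that $s$ is bounded in terms of $e$.
\end{proposition}

\begin{proof}
The discriminant of $\mathcal Q_w$ is a form $D$ over $\F_s$ of degree $3e$ in $3e$ variables, and it has no nontrivial zero. After extending scalars, the conjugates $w^{\sigma^i}$ become independent blocks of variables $w_i$, $i\in\Z/e$. Up to a constant, $D$ is then the determinant of the symmetric matrix with blocks $M_i=M_i(w_i)$ in position $(i,i+1)$ and $M_i^\tp$ in position $(i+1,i)$. It has degree three in each $w_i$, and Frobenius permutes the blocks by a generating translation of $\Z/e$.

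\textbf{Step 1: The factors of $D$.}
By the Chevalley--Warning theorem, $D$ is irreducible over $\F_s$. So it is a product of $r$ conjugate absolutely irreducible factors, with $r\mid 3e$. If $s$ is large in terms of $e$, then $r>1$ by the Lang--Weil bound \cite{LW}.

The degree $d_i$ of a factor in $w_i$ depends only on $i$ modulo $e'=\gcd(r,e)$, and
\[
\frac r{e'}\sum_{i\bmod e'}d_i=3.
\]
If $e'=1$, all $d_i$ equal one. Otherwise $e'\ge3$ and $d_2+d_3+d_4\le3$. In both cases, no nonzero specialization of $D$ has an irreducible factor of degree $(1,2,1)$ in $(w_2,w_3,w_4)$. We shall find such a factor.

\textbf{Step 2: A specialization.}
Order the block rows as $1,3,5,\dots$ and the block columns as $2,4,6,\dots$, modulo $e$. This shows that $D$ is a constant multiple of $\det(1+\Pi)\prod_i\delta_i$, where $\Pi=g_{2e-1}\cdots g_0$.

Since $e$ is odd, $\Pi=P^{-\tp}P$ with $P=g_{e-1}\cdots g_0$. Hence $\det\Pi=1$ and $\tr\Pi^{-1}=\tr\Pi$, so $\det(1+\Pi)=2+2\tr\Pi$. Up to a nonzero constant, therefore,
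\[
D=\prod_i\delta_i+\tr\bigl(M_{2e-1}^\#M_{2e-2}^\tp\cdots M_1^\#M_0^\tp\bigr).
\]

Choose components $\Gamma_1$ of $C_1$ and $\Gamma_5$ of $C_5$. In case (II), take the conjugates of the line belonging to a fixed rank one point. Let $(w_1,w_5)$ be the generic point of $\Gamma_1\times\Gamma_5$, and work over the algebraic closure of its field of definition. ``Constant'' will mean defined over $\Omega$, as a projective point.

Write $M_1^\#=vu_1^\tp$ and $M_5^\#=v_5u^\tp$. Then $D$ specializes to $ff'$, where
\[
f=u^\tp M_4^\tp M_3^\#M_2^\tp v,\qquad
f'=w_3^\tp B_3\bigl(M_2^\#M_1^\tp z,\ (M_4^\#)^\tp M_5z'\bigr).
\]
Here $z=M_e^\#M_{e-1}^\tp\cdots M_7^\#M_6^\tp v_5$ and $z'=(M_6^\#)^\tp M_7\cdots M_eu_1$. For $e=5$ these expressions mean $z=v_5$ and $z'=u_1$.

\textbf{Step 3: $f$ is irreducible of degree $(1,2,1)$.}
Let $A$ and $A'$ be the images of $w\mapsto M_2(w)^\tp v$ and $w\mapsto M_4(w)u$. Their dimensions are the ranks of $L_2(v)$ and $R_4(u)$.

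If $v$ is constant, it is a rank one point of $R_1$, and hence not one of $L_2$. If $v$ is not constant, it is not a rank one point at all. So $\dim A\ge2$, and likewise $\dim A'\ge2$. When these dimensions equal two, write $A=\bar v^\perp$ and $A'=\bar u^\perp$. Then $B_2(v,\bar v)=0$ and $B_4(\bar u,u)=0$.

The polynomial $f$ is the bilinear form $M_3^\#(w_3)$ restricted to $A\times A'$. It is nonzero because $2+2>3$. It can be reducible only if the entries of this restriction have a common factor, or if the restriction has rank one.

Suppose there is a common factor. Again since $2+2>3$, it vanishes only where $M_3$ is singular, so it vanishes on a component of $C_3$. Along that component, the left kernel of $M_3$ is orthogonal to $A$, or the right kernel is orthogonal to $A'$. By symmetry assume the former. Then $\dim A=2$, and $\bar v$ is a rank one point of $L_3$, so it is constant.
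\begin{itemize}
\item If $v$ is not constant, then $B_2(v,\bar v)=0$ makes $\bar v$ stationary.
\item If $v$ is constant in case (II), then $\dim A=3$.
\item If $v$ is constant in case (III), then $B_2(v,\bar v)=0$ says that a column of $G_1^{-1}$ and a column of $G_2$ have disjoint supports.
\end{itemize}
All three are impossible.

Suppose the restriction has rank one. Then $\dim A=\dim A'=2$ and $B_3(\bar v,\bar u)=0$. In case (II), our choice of components makes one of the two dimensions three. In case (III), $v$ is a column of $G_1^{-1}$ and $G_4u$ is a column of $G_4$. One of these has full support, so again one dimension is three.

In case (I), neither $v$ nor $u$ is constant. Neither is $\bar v$ or $\bar u$, since it would otherwise be a rank one point. As $\bar v$ and $\bar u$ depend on the independent points $w_1$ and $w_5$, the map $B_3$ vanishes on a product of two planes. This is a contradiction.

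\textbf{Step 4: $f'\ne0$.}
In case (II), the line we chose has a rational point, and $D$ does not vanish at its tuple of conjugates. So assume (I) or (III).

Suppose $M_1^\tp z=0$. The nonzero vector $z$ does not involve $w_1$, so it is a constant rank one point of $L_1$. It is also a rank one point of $R_0$. For $e=5$ this holds because $z=v_5$, and for $e>5$ it holds because the direction of $M_ez$ does not depend on $w_e$. Thus $z$ is stationary, a contradiction.

Next, the direction of $y=M_2^\#M_1^\tp z$ varies with $w_2$. Otherwise $y$ is a rank one point of $R_2$. We are then in case (III), and $G_1^\tp\diag(w_1)z$ is proportional to a fixed basis vector for all $w_1\in\Gamma_1$. Some row of $G_1$ would then have only one nonzero entry.

By symmetry, the direction of the second argument of $B_3$ in $f'$ varies with $w_4$. Since $B_3$ does not vanish on a product of two planes, $f'\ne0$. This contradicts Step~1.
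\end{proof}

\subsection{Products of the matrices $g_i$}
Replacing $F(x)$ by $\lambda F(hx)$ multiplies $\delta$ by $\lambda^3(\det h)^{\sigma+1}$. Every square in $\F_q$ is a $(\sigma+1)$-st power, so for $q>3$ we may assume that $\delta$ takes the value $1$ at a rational point.

If $\delta$ is not a cube, let $U$ be the affine surface $\delta=1$. Otherwise $\delta$ is the cube of a rational linear form, and we let $U$ be the plane on which that form equals $1$. In both cases $U$ is geometrically irreducible and the cone over it is dense in $\Omega^3$. Let $U_i$ be its $\sigma^i$-conjugate, and let $G=\SL_3$. For an interval $I=[i,j]$ of integers define
\[
\pi_I\colon U_i\times\dots\times U_j\to G,\qquad (w_i,\dots,w_j)\mapsto g_j(w_j)\cdots g_i(w_i).
\]

\begin{lemma}\label{lem:dominant}
If $|I|\ge24$, then $\pi_I$ is dominant.
\end{lemma}

\begin{proof}
Let $Z_t$ be the closure of the set of products of the first $t$ factors, with $Z_0=\{1\}$. If $Z_{24}\ne G$, then $\dim Z_t=\dim Z_{t+3}$ for some $t\le21$.

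For each of the next three factors $g$ and every $w$, left multiplication by $g(w)$ maps one set $Z$ onto the next. So $g(w)$ conjugates the connected left stabilizer of $Z$ to that of the next set. The stabilizer of $Z$ also contains all $g(w')^{-1}g(w)$.

A proper connected subgroup of $G$ fixes a point, a line or a nonsingular conic. Take such an object for the stabilizer of $Z_t$. Its successive images under the three factors do not depend on their arguments.

Suppose the object is a conic. Then, for some $i$ and nonsingular symmetric $S,S'$, one of $M_i^\tp SM_i$ and $M_iSM_i^\tp$ is a scalar multiple of $S'$ for all $w$. At a point where $M_i$ has rank two, the scalar vanishes. This gives a two-dimensional totally isotropic subspace for $S$, which is impossible.

Suppose the object is a point or a line. Its coordinate vector is transported alternately by matrices $M^\tp$ and $M^{-1}$. Among the three steps there is an $M_{i-1}^{-1}$ followed by $M_i^\tp$. The vector between these two steps is a stationary point, contrary to Lemma~\ref{lem:types}.
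\end{proof}

The next proof uses quasirandomness in the sense of Gowers \cite{Gow}. For results of this kind on convolutions of morphisms, see \cite{GH,BG}.

\begin{lemma}\label{lem:flat}
If $|I|\ge216$, then $\pi_I$ is flat, and all its geometric fibres are irreducible of dimension $2|I|-8$.
\end{lemma}

\begin{proof}
Split $I$ into nine intervals of length at least $24$, and let $E$ be a large finite extension of $\F_q$. For each interval, push the uniform measure on $E$-points forward to a measure $\mu$ on $G(E)$. By Lemma~\ref{lem:dominant} and the Lang--Weil bound, $\mu$ is the sum of a measure with values $O(|G(E)|^{-1})$ and a measure of mass $O(|E|^{-1})$.

A nontrivial irreducible representation $\rho$ of $G(E)$ has degree at least $|E|^2-1$ \cite{LS}. By Plancherel's formula, $\widehat\mu(\rho)$ therefore has operator norm $O(|E|^{-1})$. By Fourier inversion, the convolution of the nine measures is uniform up to a relative error
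\[
O\bigl(|G(E)|\,|E|^{-9}\bigr)=O(|E|^{-1}).
\]

So every fibre has dimension $2|I|-8$ and exactly one component of that dimension. No component can have smaller dimension. Flatness follows because the source is a complete intersection and $G$ is smooth.
\end{proof}

\subsection{A root of Frobenius}
For $N\in G(\F_q)$ put
\[
\nu(N)=\bigl|\{(w,h)\in U(\F_q)\times G(\F_q):h^\tp M(w)h^\sigma=N\}\bigr|.
\]
The average of $\nu$ over $G(\F_q)$ is $|U(\F_q)|$. On the other hand,
\begin{equation}\label{eq:N0}
\nu(N_0)=0\qquad\text{for }N_0=\begin{pmatrix}0&1&0\\-1&0&0\\0&0&1\end{pmatrix}.
\end{equation}
Indeed, $(1,0,0)^\tp$ lies in the radical of $\Tr_{q/s}(x^\tp N_0x^\sigma)$, while every $\mathcal Q_w$ is nondegenerate. We shall contradict \eqref{eq:N0} when $e$ is large.

The lattice $\Lambda=\{(\alpha,\beta)\in\Z^2:\alpha k\equiv\beta\pmod m\}$ has index $m$. By Minkowski's theorem it has a primitive vector $(\alpha,\beta)$ with $1\le\alpha\le\sqrt m$ and $|\beta|\le\sqrt m$. After reversal we may assume $\beta\ge0$. Put $Q=p^\beta$. Complete $(\alpha,\beta)$ to a basis of $\Lambda$ by $(\alpha',\beta')$, with $\alpha\beta'-\alpha'\beta=m$ and $0\le\alpha'<\alpha$. Then $\beta'\ge\beta$, since $\alpha\beta\le m$.

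Write $z^{(Q)}$ for the entrywise $Q$-th power. Let $Y=U_0\times\dots\times U_{\alpha-1}\times G^\alpha$. We regard points of $Y$ and of $G^\alpha$ as two-sided sequences, using the rule $z_{i+\alpha}=z_i^{(Q)}$. Define
\[
\Phi\colon Y\to G^\alpha,\qquad (w_i,h_i)_i\mapsto\bigl(h_i^\tp M_i(w_i)h_{i+1}\bigr)_i .
\]

The formula $(\phi z)_i=z_{i-\alpha'}^{(p^{\beta'})}$ defines finite bijective endomorphisms of $Y$ and $G^\alpha$. They commute with $\Phi$, and $\phi^\alpha$ is the $q$-Frobenius. Since $\Lambda$ is also generated by $(0,m)$ and $(1,k)$, the fixed sequences of $\phi$ are exactly the $(z^{\sigma^i})_i$ with $z$ rational.

Let $Y_N$ be the fibre of $\Phi$ over $(N^{\sigma^i})_i$, and fix a prime $\ell\ne p$. Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:trace}
\nu(N)=\sum_j(-1)^j\tr\bigl(\phi\mid H_c^j(Y_N,\Ql)\bigr).
\end{equation}
The eigenvalues in degree $j$ have absolute value at most $q^{j/(2\alpha)}$.

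If we add variables for $h_0^{(p)},h_0^{(p^2)},\dots,h_0^{(Q)}$, then $Y_N$ is defined in $12\alpha+9\beta$ variables by $11\alpha+9\beta$ equations of degree at most $p$. By Theorem~\ref{thm:katz},
\begin{equation}\label{eq:betti}
\sum_j\dim H_c^j(Y_N,\Ql)\le q^{\varepsilon},\qquad\varepsilon=O\bigl(m^{-1/2}\log m\bigr),
\end{equation}
with an absolute implied constant.

Finally we rewrite the equations of $Y$. Put $\pi=\pi_{[0,\alpha-1]}$. Let $\Theta(h)=h^{(Q)}$ if $\alpha$ is even, and $\Theta(h)=(h^{(Q)})^{-\tp}$ if $\alpha$ is odd. The equation $h_i^\tp M_ih_{i+1}=N_i$ reads
\[
g_ih_i=h_{i+1}^{-\tp}N_i^\tp\quad(i\text{ even}),\qquad g_ih_i^{-\tp}=h_{i+1}N_i^{-1}\quad(i\text{ odd}).
\]
Eliminating $h_1,\dots,h_{\alpha-1}$ identifies $Y$, over $G^\alpha$, with
\begin{equation}\label{eq:Y}
\bigl\{(w,h,(N_i)_i):\ \pi(w)h=\Theta(h)\,\tau((N_i)_i)\bigr\}.
\end{equation}
Here $\tau\colon G^\alpha\to G$ is a product of the $N_i^\tp$ and $N_i^{-1}$.

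\subsection{The case $\alpha\ge216$}

\begin{proposition}\label{prop:long}
If $\alpha\ge216$, then $\bigl|\nu(N)-|U(\F_q)|\bigr|\le2q^{2-1/864+\varepsilon}$ for all $N\in G(\F_q)$.
\end{proposition}

\begin{proof}
We work over $\Omega$. Call a complex on a power of $G$ \emph{constant} if all its cohomology sheaves are constant. This class is closed under cones, since $H^1(G,\Ql)=0$.

Define convolution on $G$ by $K\star K'=R\mathrm{mult}_!(K\boxtimes K')[16]$. As $\dim G=8$, we have $D^{\le i}\star D^{\le j}\subseteq D^{\le i+j}$. A convolution with a constant complex is constant.

Split $[0,\alpha-1]$ into $t=\lfloor\alpha/216\rfloor$ intervals $I_1,\dots,I_t$ of length at least $216$. Put
\[
K_j=R\pi_{I_j!}\Ql\bigl[4|I_j|-16\bigr].
\]
By Lemma~\ref{lem:flat}, $K_j\in D^{\le0}$. The trace map of a flat morphism \cite[XVIII, 2.9]{SGA4} identifies $\mathcal H^0(K_j)$ with a constant sheaf, because the fibres are irreducible.

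Let $K_j'=\tau_{\le-1}K_j$ be the truncation. Replacing the factors one at a time shows that the natural map
\[
K_t'\star\dots\star K_1'\longrightarrow K_t\star\dots\star K_1=R\pi_!\Ql[4\alpha-16]=:K
\]
has a constant cone. Its source lies in $D^{\le-t}$.

By \eqref{eq:Y} and base change,
\[
R\Phi_!\Ql[4\alpha]=R\mathrm{pr}_!\,\theta^*K[16],
\]
where $\mathrm{pr}\colon G\times G^\alpha\to G^\alpha$ is the projection and $\theta=\Theta(h)\tau h^{-1}$. The functor $R\mathrm{pr}_!\,\theta^*[16]$ preserves both $D^{\le-t}$ and the constant complexes. Hence $R^j\Phi_!\Ql$ is constant for $j>4\alpha-t$.

For such $j$, restriction identifies the global sections of this sheaf with its stalk at each fixed point of $\phi$, compatibly with $\phi$. So the terms of \eqref{eq:trace} with $j>4\alpha-t$ do not depend on $N$. Since $t\ge\alpha/432$, the other terms contribute at most $q^{2-1/864+\varepsilon}$ by \eqref{eq:betti}. Comparing $\nu(N)$ with the average of $\nu$ finishes the proof.
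\end{proof}

\subsection{The case $\alpha<216$}

\begin{proposition}\label{prop:short}
If $Q>13$, then $Y_N$ is irreducible of dimension $2\alpha$. Consequently
\[
\nu(N)\ge q^2-q^{2-1/(2\alpha)+\varepsilon}.
\]
\end{proposition}

\begin{proof}
The inequality follows from the first claim, by \eqref{eq:trace}, \eqref{eq:betti} and Lemma~\ref{lem:trace}.

By Lang's theorem, a right translation of $h$ removes the constant $\tau$ from \eqref{eq:Y}. Thus $Y_N$ is isomorphic to the \'etale Galois cover
\begin{equation}\label{eq:lang}
\Theta(h)=\pi(w)h
\end{equation}
of $\prod_iU_i$. Its group is $\SL(3,Q)$ or $\SU(3,Q)$. We must show that its geometric monodromy group is the whole group.

Read \eqref{eq:lang} in $\PGL_3$. It is then defined over the function field $\K$ of $(\PN2)^\alpha$ over $\Omega$. A solution $h$ is separable over $\K$. Its Galois group $H$ is a subgroup of $\PGL(3,Q)$ or $\PGU(3,Q)$, acting on $h$ from the right.

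The function field of $\prod_iU_i$ is obtained from $\K$ by adjoining cube roots, and $\SL(3,Q)$ and $\SU(3,Q)$ are perfect. So it suffices to prove that $H$ contains the simple socle. Suppose that it does not.

Let $\hgt_j$ be the normalized Weil height on projective spaces over $\overline\K$ with respect to the block $w_j$. For a point over $\K$, this is the degree in $w_j$ of coprime polynomial coordinates. In particular,
\begin{equation}\label{eq:const}
\text{a point over $\K$ with $\hgt_j<1$ for all $j$ is constant.}
\end{equation}
The height of a product of matrices is at most the sum of their heights, and $\hgt_j(\pi^{\pm1})\le2$. Put $\eta_j=\max(\hgt_jh,\hgt_jh^{-1})$. Then \eqref{eq:lang} gives $Q\eta_j\le\eta_j+2$, so
\[
\eta_j\le\frac2{Q-1}.
\]
We now consider the two cases of Theorem~\ref{thm:mitchell}.

\textbf{Case 1: $H$ preserves a curve $f$ of degree at most six in the plane or its dual.}
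Regard $f$ as a point in a projective space of forms, and put $f_l=\Theta^l(h)\cdot f$ for $l\ge0$. The point $f_0$ is defined over $\K$. So is every $f_l$, because
\[
f_{l+1}=\Theta^l(\pi(w))\cdot f_l.
\]

The $Q^l$-th root of $f_l$ is the image of a constant form under $h$ or $h^{-\tp}$. It is both separable and purely inseparable over $\K$, so it is defined over $\K$. Its heights are at most $6\eta_j\le12/(Q-1)<1$. By \eqref{eq:const}, every $f_l$ is constant.

As $w$ varies, $\Theta^l(\pi(w))$ runs through the values of $\pi_{[l\alpha,(l+1)\alpha-1]}$. Hence every value of $\pi_{[0,24\alpha-1]}$ carries $f_0$ to $f_{24}$. Since $G$ preserves no curve, this contradicts Lemma~\ref{lem:dominant}.

\textbf{Case 2: $c^{-1}Hc$ lies in $\PGL(3,Q_0)$ or $\PGU(3,Q_0)$, with $c$ constant and $Q_0^2\le Q$.}
Put $h'=hc$. In the first case $h'^{(Q_0)}h'^{-1}$ is defined over $\K$, and in the second case $h'^{(Q_0)}h'^{\tp}$ is. Its heights are at most
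\[
(Q_0+1)\eta_j\le\frac2{\sqrt Q-1}<1,
\]
so it is constant. Then $h'$ satisfies a Lang equation over $\Omega$, and is constant as well. By \eqref{eq:lang}, $\pi$ is constant in $\PGL_3$, which is false.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The listed maps are planar, by \cite[Theorem 1.6]{GK} and the remarks on monomials in the introduction. Conversely, by Proposition~\ref{prop:singular} it suffices to show that \eqref{H} is impossible.

Let $e_0\ge216$ be a large absolute constant. If $e\le e_0$, then $s=q^{1/e}$ is large once $q$ is large, and Proposition~\ref{prop:bounded} applies.

If $e>e_0$, then $m\ge e$ is large. So we may assume that $\varepsilon<1/2000$, that $q$ is large, and that $|U(\F_q)|\ge q^2/2$. If $\alpha\ge216$, Proposition~\ref{prop:long} gives $\nu(N_0)>0$. If $\alpha<216$, then $\beta\ne0$, because $\beta=0$ implies $e\mid\alpha$. As $\sigma$ is not exceptional, $Q>13$, and Proposition~\ref{prop:short} gives $\nu(N_0)>0$. Both conclusions contradict \eqref{eq:N0}. \qed

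\section{Inequivalence to monomials for automorphisms of order three}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Here $q=s^3$. Let $E=\F_{s^n}$ and $V=E\otimes_{\F_s}\F_q$. The algebra $V$ has dimension three over $E$ and dimension $n$ over $\F_q$. Let $\theta\colon x\mapsto x^s$ act on the first factor, and let $\sigma$ act on the second.

The norm from $V^\times$ to $\F_q^\times$ is surjective. So we may choose $\omega\in V^\times$ whose norm $\eta=\omega\omega^\theta\cdots\omega^{\theta^{n-1}}$ lies outside $\F_s$. Put $Tx=\omega x^\theta$ and
\[
F(x)=x(Tx)^\sigma-x^\sigma Tx=\omega^\sigma x\,x^{\theta\sigma}-\omega x^\theta x^\sigma .
\]

First view $V$ over $E$. The map $x\wedge y\mapsto xy^\sigma-x^\sigma y$ is an isomorphism $\bigwedge^2_EV\to V$, since it becomes the cross product after extending scalars. The map $T$ is $\theta$-semilinear, and $T^n=\eta$. So a $T$-invariant $E$-subspace is an ideal of $V=E[\eta]$ that is stable under $\theta$. The fixed ring of $\theta$ is a field, so this ideal is $0$ or $V$. By Lemma~\ref{lem:cross}, applied over $E$, the map $F$ is planar.

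Now view $V$ over $\F_q$, with a basis taken from $E$. Then $F(x)=B(x,x^\sigma)$ for the $\F_q$-bilinear map $B(x,y)=\omega^\sigma xy^\theta-\omega x^\theta y$. Over $\Omega$ it has coordinates
\[
\omega_j'x_jy_{j+1}-\omega_jx_{j+1}y_j\quad(j\in\Z/n),\qquad\text{with }\prod_j\omega_j=\eta,\quad\prod_j\omega_j'=\eta^\sigma .
\]
Every nonzero matrix in its net therefore has rank at least two. Since $n$ is odd, the determinant of the net is $(\eta^\sigma-\eta)\prod_jw_j\ne0$.

For $\sigma\ne\id$ the map $F$ determines $B$, because $B(x,y^\sigma)$ is the part of $x\ast y$ that is linear in $x$. So these two properties of the net are invariants of equivalence. The net of a monomial is that of a field multiplication, and contains matrices of rank one over $\Omega$. The net of a planar map \eqref{eq:GK} is that of a cross product, by the computation in Lemma~\ref{lem:cross}, and has determinant zero. Thus $F$ is equivalent to neither.
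\end{proof}

\appendix
\section{Auxiliary lemmas}

\subsection{Cohomology}
The following trace formula is known for Suzuki and Ree groups; compare \cite[\S2]{LST}. We include a proof.

\begin{lemma}\label{lem:trace}
Let $X$ be an affine variety over $\F_q$, possibly reducible. Let $\phi$ be a finite endomorphism of $X_\Omega$ such that $\phi^\alpha$ is the $q$-Frobenius. Then
\[
|X^\phi|=\sum_j(-1)^j\tr\bigl(\phi\mid H_c^j(X_\Omega,\Ql)\bigr).
\]
The eigenvalues in degree $j$ have absolute value at most $q^{j/(2\alpha)}$, with equality for $j=2\dim X$.
\end{lemma}

\begin{proof}
By Deligne's theorem \cite{Del}, applied to $\phi^\alpha$, the eigenvalues are algebraic integers of the stated size. By Fujiwara's theorem \cite{Fuj}, the trace formula holds for a finite endomorphism composed with any sufficiently high power of Frobenius. So it holds for $\phi^l$ whenever $l\equiv1\pmod\alpha$ is large.

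Let $l$ be a large prime that splits completely in the field generated by the eigenvalues and the $\alpha$-th roots of unity. Then $|X^{\phi^l}|\equiv|X^\phi|\pmod l$, and $\lambda^l\equiv\lambda\pmod l$ for every eigenvalue $\lambda$. Hence the difference of the two sides for $\phi$ is divisible by infinitely many primes, and it is zero.
\end{proof}

\begin{theorem}[Katz \cite{Katz}]\label{thm:katz}
If $X\subseteq\mathbb A^n_\Omega$ is defined by $r\geq1$ equations of degree at most $d$, then
\[
\sum_j\dim H_c^j(X,\Ql)\le6\cdot2^r(rd+3)^{n+1}.
\]
\end{theorem}

\subsection{Subgroups of $\PGL_3$}
We use the following consequence of Mitchell's classification \cite{Mit}; see also \cite[Tables 8.3--8.6]{BHR}.

\begin{theorem}\label{thm:mitchell}
Let $Q>13$ be odd, and let $H$ be a subgroup of $\PGL(3,Q)$ or $\PGU(3,Q)$ that does not contain the simple socle. Then one of the following holds.
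\begin{enumerate}[(i)]
\item $H$ preserves a curve of degree at most six in $\PN2(\Omega)$ or in the dual plane.
\item $H$ is conjugate in $\PGL_3(\Omega)$ to a subgroup of $\PGL(3,Q_0)$ or $\PGU(3,Q_0)$, with $Q_0^2\le Q$.
\end{enumerate}
\end{theorem}

Apart from the subfield groups in (ii), Mitchell's list contains the stabilizers of a point, a line, a triangle or a conic. It also contains $\PSL(2,7)$, the Hessian groups and $A_6$, which preserve the reductions of their classical invariants of degrees $4$, $6$ and $6$. The remaining groups $A_7$ and $A_6.2$ occur only for $p=5$. They lie in $\PGU(3,5)$, so they fall under (ii).

\end{document}
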